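\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\term}[1]{\emph{#1}}

\title[Separable feebly compact semitopological groups]{A short proof of the continuity of operations in separable feebly compact semitopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 22A20, 54C08, 54E52}
\keywords{Semitopological group, feebly compact space, separately continuous map, Baire space}

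\begin{document}
\begin{abstract}
Reznichenko has recently shown that regular separable feebly compact semitopological groups are topological groups. His proof combines the Banach--Mazur game, results on $\Delta$-nonmeager spaces and a theorem of Moors. We give a proof from the definitions which needs none of these. One elementary lemma is applied twice, first to neighborhoods of the identity and then to their squares, and the continuity of $(x,y)\mapsto xy^{-1}$ follows directly. The same idea gives short proofs of Reznichenko's theorems on separately continuous maps and on $\Gamma^{BM}_o$-nonmeager groups.
\end{abstract}

\maketitle

\section{Introduction}

We write $\cl A$ and $\Int A$ for the closure and the interior of a set $A$. In a \term{regular} space every neighborhood of a point contains a closed neighborhood of that point; the axiom $T_1$ will not be needed. A space is \term{feebly compact} if it has no infinite locally finite family of nonempty open sets. For Tychonoff spaces this is the same as pseudocompactness. A \term{semitopological group} is a group with a topology in which all left and right translations are continuous. It is a \term{topological group} if the map $(x,y)\mapsto xy^{-1}$ is continuous.

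\subsection*{The problem}
In 1994 Reznichenko proved that separable Tychonoff pseudocompact semitopological groups are topological \cite[Corollary~2.7]{R1994}. The argument passes through the Stone--\v{C}ech compactification, and Tkachenko asked whether regularity would be enough \cite[Problem~3.19(a)]{T2014}. For regular countably compact groups the answer was already positive by the work of Kenderov, Kortezov and Moors \cite{KKM2001}. The general case was settled in November 2026.

\begin{theorem}[Reznichenko {\cite[Theorem~1.2]{R2026}}]\label{th-main}
If a semitopological group $G$ is regular, separable and feebly compact, then $G$ is a topological group.
\end{theorem}

The statement fails without separability \cite{Korovin1992}, and the integers with the cofinite topology show that it fails without regularity. Further examples and history can be found in \cite{Ravsky2019}. Our aim is to give a simpler proof of Theorem~\ref{th-main}.

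\subsection*{The strategy}
The proof in \cite{R2026}, the only earlier one that we know, has three parts. The Banach--Mazur game and Oxtoby's theorem \cite{Oxtoby1957} show that the multiplication is quasicontinuous. Next, $G$ is $\Delta$-nonmeager; this property of the diagonal of $G\times G$ is quoted from earlier work, and in \cite{R2022} it is obtained from another game. Finally, a theorem of Moors \cite[Theorem~1]{Moors2017} says that a regular semitopological group with these two properties is topological.

We use one lemma instead (Lemma~\ref{l-key}). Let $(S_n)$ be a decreasing sequence of open sets. The lemma carries the condition ``$xS_n$ misses $V$ for some $n$'' from a countable set of points $x$ to its closure, at the cost of shrinking the open set $V$. Applied to neighborhoods of the identity, and followed by the classical Baire category argument, it gives a dense set of points $x$, in the region of interest, at which some $xWW$ misses $V$. But the squares $WW$ are open sets too. So the lemma applies again, and it extends this conclusion from the dense set to all points of the region. The continuity of $xy^{-1}$ is then immediate from feeble compactness.

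The limit argument in Lemma~\ref{l-key} is extracted from Steps~2 and~4 of the proof of \cite[Theorem~3.1]{R2026}, where it is used for neighborhoods of a point inside a game argument that goes back to Christensen \cite{Christensen1981} and Saint Raymond \cite{SR1983}. Our last step is of a kind familiar from proofs that inversion is continuous when multiplication is; see \cite{Pfister1985,AR2005}. What we add is the second application of the lemma, to the squares. It takes the place of both the $\Delta$-nonmeager property and Moors' theorem.

\subsection*{Separately continuous maps and wider classes of groups}
The method also recovers the two general theorems of \cite{R2026}, in the locally separable forms given in Section~5.5 of that paper. The terminology is explained in Section~\ref{sec-wider}. Neither theorem is used in our proof of Theorem~\ref{th-main}.

\begin{theorem}[{\cite[Theorems~1.5 and~3.1]{R2026}}]\label{th-maps}
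Let $f\colon X\times Y\to Z$ be separately continuous, where $X$ is a locally separable Baire space and $Z$ is regular. Then $f$ is strongly quasicontinuous at each point $(x_*,y_*)$ such that $y_*$ is a feebly $q$-point of $Y$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{R2026}}]\label{th-gamma}
If a semitopological group $G$ is regular, locally separable and $\Gamma^{BM}_o$-nonmeager, then $G$ is a topological group.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec-prelim} recalls a few standard facts, with their proofs. The lemma is in Section~\ref{sec-key}, and Section~\ref{sec-proof} completes the proof of Theorem~\ref{th-main}. Theorems~\ref{th-maps} and~\ref{th-gamma} are treated in Section~\ref{sec-wider}, and Section~\ref{sec-problems} records what is left of Tkachenko's problem. No proof below depends on a cited result.

\section{Preliminaries}\label{sec-prelim}

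\subsection{Feebly compact spaces and Baire spaces}
A space is \term{Baire} if none of its nonempty open sets is covered by countably many nowhere dense sets. In a Baire space,
\begin{equation}\label{eq-baire}
\text{if closed sets $F_n$, $n\in\om$, cover an open set $A$, then $A\cap\textstyle\bigcup_n\Int F_n$ is dense in $A$,}
\end{equation}
because the rest of $A$ is covered by the nowhere dense sets $F_n\setminus\Int F_n$.

\begin{lemma}\label{l-fc}
Let $X$ be feebly compact.
\begin{enumerate}
\item[(1)] For every decreasing sequence $(O_n)$ of nonempty open sets, the closures $\cl{O_n}$ have a common point.
\item[(2)] If $X$ is regular, then $X$ is Baire.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the family $\{O_n:n\in\om\}$ is locally finite, hence finite. Then it has a smallest member, and any point of that member is a common point.

(2) Given a nonempty open set $O_0$ and nowhere dense sets $F_n$, choose nonempty open sets with $\cl{O_{n+1}}\subset O_n\setminus\cl{F_n}$. The point given by (1) lies in $O_0$ and in no $F_n$.
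\end{proof}

\subsection{Semitopological groups}
Let $G$ be a semitopological group, and let $\cN$ be the family of open neighborhoods of its identity $e$. Translations are homeomorphisms, so $UM=\bigcup_{m\in M}Um$ is open whenever $U$ is open, whatever the set $M$ may be. If $G$ is regular, then to prove that it is a topological group it suffices to check that
\begin{equation}\label{eq-goal}
\text{for every $O\in\cN$ there are $U,W\in\cN$ with $UW^{-1}\subset\cl O$.}
\end{equation}
Indeed, \eqref{eq-goal} and regularity make the map $(x,y)\mapsto xy^{-1}$ continuous at $(e,e)$, and the identity $(ax)(by)^{-1}=a(xy^{-1})b^{-1}$ then makes it continuous at every point $(a,b)$.

\section{Passing from a countable set to its closure}\label{sec-key}

\begin{lemma}\label{l-key}
Let $G$ be a feebly compact semitopological group, and let $U,V$ be open sets with $\cl U\subset V$. Suppose that open sets $S_0\supset S_1\supset\cdots$ and points $d_n$ satisfy $d_nS_n\cap V=\emptyset$ for all $n\in\om$. Then for every $x\in\cl{\{d_n:n\in\om\}}$ there is $n$ with $xS_n\cap U=\emptyset$.
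\end{lemma}

\begin{proof}
If not, the decreasing open sets $S_n\cap x^{-1}U$ are all nonempty, and by Lemma~\ref{l-fc}(1) their closures have a common point $y$. Then $xy\in\cl U\subset V$. Thus $Vy^{-1}$ is a neighborhood of $x$, so it contains some $d_m$. Now $d_m^{-1}V$ is a neighborhood of $y$, so it meets $S_m$. This contradicts $d_mS_m\cap V=\emptyset$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{th-main}}{Proof of the main theorem}}\label{sec-proof}

We verify \eqref{eq-goal}. Given $O\in\cN$, choose $U,V\in\cN$ with $\cl U\subset V$ and $\cl V\subset O$, and put $A=G\setminus\cl O$. We may assume that $A\ne\emptyset$. Note that every open subset of $G$ is separable.

\smallskip
\emph{Step 1: neighborhoods.} Let $\{a_n:n\in\om\}$ be a dense subset of $A$, and choose decreasing $N_n\in\cN$ with $a_nN_n\subset A$. The sets $a_nN_n$ miss $O$. By Lemma~\ref{l-key}, applied to $\cl V\subset O$, the closed sets
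\[
F_n=\{x\in G: xN_n\cap V=\emptyset\}=G\setminus VN_n^{-1}
\]
cover $A$. By Lemma~\ref{l-fc}(2) and \eqref{eq-baire}, the open set $B=A\cap\bigcup_n\Int F_n$ is dense in $A$. For each $b\in B$ there is $W\in\cN$ with $bWW\cap V=\emptyset$: if $b\in\Int F_n$, take $W=N_n\cap b^{-1}\Int F_n$, so that $bWW\subset F_nN_n$.

\smallskip
\emph{Step 2: squares of neighborhoods.} Let $\{b_n:n\in\om\}$ be a dense subset of $B$; its closure is $\cl A$. By Step~1 we can choose decreasing $W_n\in\cN$ with $b_nW_nW_n\cap V=\emptyset$. Apply Lemma~\ref{l-key} to $\cl U\subset V$ and the open sets $S_n=W_nW_n$. For every $x\in\cl A$ we obtain $n$ with $xW_nW_n\cap U=\emptyset$, that is,
\begin{equation}\label{eq-sep}
xW_n\cap UW_n^{-1}=\emptyset.
\end{equation}

\smallskip
\emph{Step 3: the conclusion.} The sets $A\cap UW_n^{-1}$ are open and decreasing. A common point $x$ of their closures would lie in $\cl A$ and contradict \eqref{eq-sep}, since $xW_n$ is a neighborhood of $x$. By Lemma~\ref{l-fc}(1), one of these sets is empty. This means that $UW_n^{-1}\subset\cl O$ for some $n$. \qed

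\section{Separately continuous maps and wider classes of groups}\label{sec-wider}

\subsection{Feebly compact sequences}
Lemma~\ref{l-key} needs feeble compactness only along the sequence $(S_n)$, and it needs the multiplication only as a separately continuous map. We now state it in this generality. An \term{accumulation point} of a sequence of sets $(M_n)$ is a point of $\bigcap_n\cl{\bigcup_{k\ge n}M_k}$.

\begin{definition}[{\cite[Definition~1.4]{R2026}}]
Nonempty open sets $S_n$ form a \term{feebly compact sequence} if every sequence of nonempty open sets $M_n\subset S_n$ has an accumulation point. A \term{feebly $q$-point} is a point which belongs to all terms of some feebly compact sequence.
\end{definition}

A feebly compact sequence stays feebly compact when its terms are replaced by nonempty open subsets.

\begin{lemma}\label{l-general}
Let $f\colon X\times Y\to Z$ be separately continuous, let $(S_n)$ be a decreasing feebly compact sequence in $Y$, and let $H,O\subset Z$ be open sets with $\cl H\subset O$. Suppose that points $d_n\in X$ satisfy $f(\{d_n\}\times S_n)\subset H$ for all $n$. Then for every $x$ in the closure of the set of these points there is $n$ with $f(\{x\}\times S_n)\subset\cl O$.
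\end{lemma}

\begin{proof}
If not, the decreasing open sets $\{s\in S_n:f(x,s)\notin\cl O\}$ are all nonempty, so their closures have a common point $y$. Then $f(x,y)\notin O$. But $y\in\cl{S_n}$ gives $f(d_n,y)\in\cl H$ for every $n$, and hence $f(x,y)\in\cl H\subset O$.
\end{proof}

\subsection{Maps}
A space is \term{locally separable} if it is covered by separable open sets. \term{Strong quasicontinuity} of $f$ at $(x_*,y_*)$ is the following property: given open sets $U\ni x_*$, $V\ni y_*$ and $O\ni f(x_*,y_*)$, one can find open sets $U',V'$ with $\emptyset\ne U'\subset U$, $y_*\in V'\subset V$ and $f(U'\times V')\subset O$.

\begin{proof}[Proof of Theorem~\ref{th-maps}]
Let $U,V,O$ be as above. Choose open neighborhoods $H,H'$ of $f(x_*,y_*)$ with $\cl H\subset H'$ and $\cl{H'}\subset O$. Take a separable open neighborhood $A\subset U$ of $x_*$ with $f(A\times\{y_*\})\subset H$, and a dense subset $\{d_n:n\in\om\}$ of $A$. By shrinking a feebly compact sequence of neighborhoods of $y_*$, we get a decreasing one $(S_n)$ with $S_n\subset V$ and $f(\{d_n\}\times S_n)\subset H$. By Lemma~\ref{l-general}, the closed sets
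\[
F_n=\{x\in X:f(\{x\}\times S_n)\subset\cl{H'}\}
\]
cover $A$. By \eqref{eq-baire}, some set $U'=A\cap\Int F_n$ is nonempty, and $f(U'\times S_n)\subset O$.
\end{proof}

\subsection{Groups}
A game appears here only because the hypothesis of Theorem~\ref{th-gamma} is stated in terms of one.

\begin{definition}[{\cite{R2023}; see also \cite[Section~5.3]{R2026}}]
Two players take turns choosing nonempty open sets $U_0\supset V_1\supset U_1\supset V_2\supset\cdots$ in a space $X$. Player $\alpha$ chooses the sets $U_n$, and player $\beta$ chooses the sets $V_n$. Call a play \term{good} if every sequence of nonempty open sets $M_n\subset V_n$ has an accumulation point in $\bigcap_nV_n$. The space $X$ is \term{$\Gamma^{BM}_o$-nonmeager} if every strategy of $\beta$ is followed by at least one good play.
\end{definition}

In a good play the sequence $(V_n)$ is feebly compact and has nonempty intersection. We shall apply Lemma~\ref{l-general} to sets of the form $WW^{-1}$. Steps~2 and~3 below adapt to semitopological groups arguments known for saturated paratopological groups; compare \cite[Theorem~5]{BR}.

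\begin{proof}[Proof of Theorem~\ref{th-gamma}]
Throughout the proof the letters $B,P,Q,R$ denote nonempty open subsets of $G$.

\smallskip
\emph{Step 1: every $B$ contains a product $PQ$.} Suppose that some $B$ is covered by closed nowhere dense sets $F_n$, $n\ge1$. After the move $U_0$, player $\beta$ can fix $g$ with $U_0\cap gB\ne\emptyset$ and play $V_n=U_{n-1}\cap g(B\setminus F_n)$. This strategy forces $\bigcap_nV_n=\emptyset$, so no good play follows it. Hence $G$ is Baire. In a good play every point of $\bigcap_nV_n$ is a feebly $q$-point, and by translation so is every point of $G$. Now apply Theorem~\ref{th-maps} to the multiplication.

\smallskip
\emph{Step 2: every $B$ contains a set $R^{-1}$.} Take $PQ\subset B$. Let $H$ be a nonempty open set with a countable dense subset $D$. An open set $xQ$ meets $H$ if and only if it meets $D$, so $HQ^{-1}=DQ^{-1}$. Thus countably many translates of $Q^{-1}$ cover a nonempty open set, and $\cl{Q^{-1}}$ has nonempty interior because $G$ is Baire. Fix $p\in P$. If $x\in\cl{Q^{-1}}$, then the neighborhood $xp^{-1}P$ of $x$ meets $Q^{-1}$, so $xp^{-1}\in Q^{-1}P^{-1}\subset B^{-1}$. We can therefore take $R=(\Int\cl{Q^{-1}})p^{-1}$.

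\smallskip
\emph{Step 3: for every $B$ there are a nonempty open set $B'\subset B$ and $W\in\cN$ with $B'WW^{-1}\subset B$.} Using Step~1 twice and Step~2 once, we find $PQR^{-1}\subset B$. Pick $q\in Q$ and $r\in R$, and put
\[
B'=Pqr^{-1},\qquad W=rq^{-1}Qr^{-1}\cap Rr^{-1}.
\]
Then $W\in\cN$ and $B'\subset B'WW^{-1}\subset PQR^{-1}$.

\smallskip
\emph{Step 4: the conclusion.} By Step~3, $\beta$ can answer each $U_n$ with a set $V_{n+1}$ such that $V_{n+1}N_nN_n^{-1}\subset U_n$ for some $N_n\in\cN$. Take a good play following this strategy and a point $v\in\bigcap_nV_n$. Then $N_nN_n^{-1}\subset v^{-1}V_n$ for $n\ge1$, so the sequence $(N_nN_n^{-1})_{n\ge1}$ is feebly compact.

Given $O\in\cN$, choose a separable $H\in\cN$ with $\cl H\subset O$. The union of the sets $B'$ over all $B\subset H$ is open and dense in $H$, so it contains a set $\{d_n:n\ge1\}$ which is dense in $H$. Choose decreasing $W_n\in\cN$ with $W_n\subset N_n$ and $d_nW_nW_n^{-1}\subset H$. Lemma~\ref{l-general}, applied to the multiplication with $S_n=W_nW_n^{-1}$ and $x=e$, gives $W_nW_n^{-1}\subset\cl O$ for some $n$. This is \eqref{eq-goal}.
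\end{proof}

\begin{remark}
In \cite[Section~5]{R2026} the results on Baire groups which are feebly $p$-spaces, and on locally feebly compact groups, are deduced from Theorem~\ref{th-gamma} by showing that the spaces concerned are $\Gamma^{BM}_o$-nonmeager. That verification does not involve the group structure, and we do not repeat it.
\end{remark}

\section{Open problems}\label{sec-problems}

Separability enters the proof of Theorem~\ref{th-main} through the choice of the points $a_n$ and $b_n$. It lets one sequence of neighborhoods serve the whole set $A$, which both the category argument and Step~3 require. For this reason our proof does not settle the other two cases of Tkachenko's problem, which are also left open in \cite{R2026}.

\begin{question}[{\cite[Problem~3.19(b),(c)]{T2014}}]
Does Theorem~\ref{th-main} remain true when separability is replaced by countable tightness, or by the property of being a $k$-space?
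\end{question}

\end{document}
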